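\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\G}{\varGamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tto}{\rightrightarrows}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Proper Cartan Groupoids: A Spectral Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{\emph{MSC2020:} Primary 58H05, Secondary 53C05, 22A22}%
\footnotetext{\emph{Keywords:} Proper Lie groupoid, multiplicative connection, averaging, Riesz projection}}

\begin{abstract}
We give a short proof of Trentinaglia's theorem that a connection on a proper Lie groupoid can be corrected to a multiplicative one near any invariant set over which its effect is a representation. A spectral projection and an explicit integral formula replace recursive averaging and its convergence estimates.
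\end{abstract}

\tableofcontents

\section*{Introduction}

A connection on a Lie groupoid lifts tangent vectors along the source map. It is called \emph{multiplicative}, or \emph{Cartan}, when the lifts are compatible with composition. Such connections generalize classical Cartan geometries \cite{Blaom} and are the starting point of a Chern--Weil theory for groupoids \cite{AMS}. They need not exist even on compact groupoids: on the pair groupoid of a manifold they amount to parallelisms. For proper groupoids, Trentinaglia \cite{Tre14,Tre22} reduced the existence problem to the regular case, where obstruction theory applies \cite{Tre18}. The reduction rests on a local existence theorem \cite[Theorem 2.2]{Tre22}, restated below as Theorem \ref{thm:main}.

The original proof iterates an averaging operator, in the tradition of Kazhdan \cite{Kazhdan} and Zung \cite{Zung}. It requires a cocycle identity for the basic curvature, an invariant metric, and quadratic error estimates, first for pseudo-representations and then for connections. An induction on the order of differentiation then shows that the limit is smooth. The later paper \cite{Tre24} runs the iteration for continuous representations of topological groupoids. We know of no earlier proof of Theorem \ref{thm:main} by another method.

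The proof given here has two ingredients. The first is an integral formula that turns a connection, together with an \emph{auxiliary} representation on the tangent bundle, into a connection that is exactly multiplicative (section \ref{sec:averaging}). The second supplies the auxiliary representation (section \ref{sec:spectral}). The effect of the given connection defines an integral operator on each target fiber, and these operators commute with left translations. Where the effect is a representation they are idempotents of finite rank. At nearby points their spectral subspaces near $1$ therefore have the same dimension, and left translation acts on them. The resulting representation is smooth because the resolvent of an operator depends smoothly on the operator. We use neither the linearization theorem nor any result of \cite{Tre14,Tre22}.

Both ingredients have antecedents. Correcting an almost representation by holomorphic functional calculus in the regular representation is the idea of de~la~Harpe and Karoubi \cite{HK}, who treated compact groups; see also \cite[Remarks 4.6]{Tre22}. Our operator is a twisted form of the idempotent associated with a cut-off function, familiar from the Baum--Connes assembly map \cite{Tu}. Our integral formula generalizes Trentinaglia's mean ratio, and is modelled also on the averaging of vector fields on proper groupoids \cite{CS,CMS}. What we add is the decoupling of the representation from the connection in that formula, and a smooth groupoid version of the spectral argument. Together they remove the iteration. The fast convergence theorem of \cite{Tre22}, which is a statement about that iteration, is thus bypassed and not reproved.

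\section{Preliminaries}\label{sec:preliminaries}

We follow the notation of \cite{Tre22}. Manifolds are Hausdorff and second countable, submanifolds are embedded, and smooth means $C^\infty$. Throughout, $\G\tto M$ is a \emph{proper} Lie groupoid, that is, $(t,s)\colon\G\to M\times M$ is a proper map. We write $1x$ for the unit at $x$ and $\G^x=t^{-1}(x)$. For $S\subset M$ we put $\G S=t(s^{-1}(S))$ and $\G|S=s^{-1}(S)\cap t^{-1}(S)$, and we call $S$ \emph{invariant} if $\G S=S$. If $V$ is open, $\G|V\tto V$ is again a proper Lie groupoid. By \emph{shrinking $M$} we mean passing to such a restriction.

A \emph{pseudo-representation} on a vector bundle $E\to M$ is a smooth family of linear maps $\lambda_g\colon E_{sg}\to E_{tg}$, $g\in\G$. It is a \emph{representation over $S$} if $\lambda_{1x}=\id$ for all $x\in S$ and $\lambda_{gh}=\lambda_g\lambda_h$ for all composable $g,h\in\G|S$. When $S=M$ it is a \emph{representation}.

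A \emph{connection} $H$ is given by its \emph{horizontal lift} $\eta=\eta^H$, a smooth family of linear maps $\eta_g\colon T_{sg}M\to T_g\G$ with $T_gs\circ\eta_g=\id$. Its \emph{effect} $\lambda=\lambda^H$ is the pseudo-representation $\lambda_g=T_gt\circ\eta_g$ on $TM$. The connection is \emph{multiplicative} if
\begin{equation}\label{eq:mult}
 \eta_{1x}=T_x1,\qquad \eta_{gh}v=\eta_g\lambda_hv\cdot\eta_hv
\end{equation}
for all $x\in M$, all composable $g,h$, and all $v\in T_{sh}M$. The dot is multiplication in the tangent groupoid $T\G\tto TM$. The structure maps of $T\G$ are differentials, so they are linear on each tangent space and commute with integration. The effect of a multiplicative connection is a representation.

A submanifold $Z\subset M$ is \emph{locally invariant} if $Z=U\cap\G Z$ for some open set $U$. Then $\G|Z$ is open in $s^{-1}(Z)$. Hence, for $g\in\G|Z$, the map $\eta_g$ carries $T_{sg}Z$ into $T_g(\G|Z)$. This defines the \emph{induced connection} $H|Z$ on $\G|Z\tto Z$, and shows that the effect of every connection \emph{preserves $TZ$}:
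\begin{equation}\label{eq:TZ}
 \lambda_g(T_{sg}Z)\subset T_{tg}Z\qquad(g\in\G|Z).
\end{equation}

\section{Statement of main results}\label{sec:results}

Our goal is the following theorem. Note that the neighborhood $V$ must be found before $B$ is given.

\begin{thm}[{\cite[Theorem 2.2]{Tre22}}]\label{thm:main}
Let $H$ be a connection on a proper Lie groupoid $\G\tto M$, and suppose that $\lambda^H$ is a representation over an invariant set $S$. Then $\overline S$ has an open neighborhood $V$ with the following property. For every open set $B\subset V$ with $\G B\supset V$, there is a multiplicative connection $\varPhi$ on $\G|V\tto V$ such that:
\begin{enumerate}
\item[\textup{(a)}] $\lambda^\varPhi_g=\lambda^H_g$ for all $g\in\G|S$;
\item[\textup{(b)}] $\varPhi|Z=H|Z$ whenever $Z$ is a locally invariant submanifold of $V$ such that $B\cap\G Z\subset Z$ and $H|Z$ is multiplicative.
\end{enumerate}
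\end{thm}

The case $S=B=M$ is \cite[Theorem 2.1]{Tre22}. The proof occupies sections \ref{sec:averaging} and \ref{sec:spectral} and subsection \ref{sub:main}.

In \cite{Tre22} the theorem is used to obtain the extension principle below. Applied in turn to the sets of orbits of dimension $0,1,2,\dotsc$, this principle gives the reduction to the regular case.

\begin{thm}[{\cite[Theorem 2.3]{Tre22}}]\label{thm:ext}
Let $\G\tto M$ be a proper Lie groupoid, $C$ a closed invariant set, $V$ an open neighborhood of $C$, and $Z$ an invariant submanifold. Let $\varPhi$ and $\varPsi$ be multiplicative connections on $\G|V$ and $\G|Z$ that induce the same connection along $V\cap Z$. Then some open neighborhood of $C\cup Z$ carries a multiplicative connection that induces $\varPsi$ along $Z$ and coincides with $\varPhi$ over an open neighborhood of $C$.
\end{thm}

We derive it from the same two ingredients in subsection \ref{sub:ext}. The argument does not need the orbits in $Z$ to have equal dimension, which is the case written out in \cite{Tre22}.

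\section{The averaging operator}\label{sec:averaging}

Choose a smooth positive density on $\ker Tt$ along the units, and spread it over $\G$ by left translation. This gives a smooth, left invariant family of densities $dk$ on the fibers $\G^x$. We normalize it by means of a standard cut-off function (cf.\ \cite{Tu}).

\begin{lem}\label{lem:cutoff}
Let $B$ be an open set with $\G B=M$. There is a smooth function $\chi\geq0$ on $M$, with support in $B$, such that $t$ is proper on $K=s^{-1}(\supp\chi)$ and $\int_{\G^x}\chi(sk)^2\,dk=1$ for all $x$.
\end{lem}

\begin{proof}
The projection $q$ onto the orbit space is open and the orbit relation is closed, so the orbit space is locally compact, Hausdorff, and second countable. Cover it with compact sets $C_j$ having a locally finite family of open neighborhoods $O_j$. Choose smooth functions $\chi_j\geq0$ with compact support in $B\cap q^{-1}(O_j)$ such that $q(\{\chi_j>0\})\supset C_j$. Their sum $\tilde\chi$ has support in $B$ and is positive somewhere on each orbit. The saturation of a compact set meets only finitely many $\supp\chi_j$, so $t$ is proper on $s^{-1}(\supp\tilde\chi)$. Now divide $\tilde\chi$ by the square root of the smooth, positive, invariant function $x\mapsto\int_{\G^x}\tilde\chi(sk)^2\,dk$.
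\end{proof}

Given such a $\chi$, put $d\nu^x(k)=\chi(sk)^2\,dk$. This is a probability measure supported in the compact set $K\cap\G^x$. Integrals against $\nu^x$ of smooth integrands depend smoothly on $x$ and on any other parameters, and
\begin{equation}\label{eq:inv}
 \int f(k)\,d\nu^{tg}(k)=\int f(gk)\,d\nu^{sg}(k).
\end{equation}

Let $H$ be any connection, with horizontal lift $\eta$ and effect $\lambda$, and let $\rho$ be any representation on $TM$. Define linear maps $A_x\colon T_xM\to T_xM$ and $\psi_g\colon T_{sg}M\to T_g\G$ by
\begin{equation}\label{eq:avg}
 A_x=\int\lambda_k\rho_k^{-1}\,d\nu^x(k),\qquad
 \psi_gv=\int\eta_{gk}\rho_k^{-1}v\cdot(\eta_k\rho_k^{-1}v)^{-1}\,d\nu^{sg}(k).
\end{equation}
The last integrand is the ratio in $T\G$ of two tangent arrows with the same source $\rho_k^{-1}v$. It lies in $T_g\G$ and is linear in $v$. When $\rho=\lambda$, one has $A=\id$, and $\psi$ is the mean ratio of \cite[Definition 3.1]{Tre22}.

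\begin{prop}\label{prop:avg}
Let $M'$ be the open set on which $A_x$ is invertible.
\begin{enumerate}
\item[\textup{(i)}] The formula $\eta^\varPhi_g=\psi_gA_{sg}^{-1}$ defines a multiplicative connection $\varPhi$ on $\G|M'$, with effect $\lambda^\varPhi_g=A_{tg}\rho_gA_{sg}^{-1}$.
\item[\textup{(ii)}] Let $Z$ be a locally invariant submanifold such that $H|Z$ is multiplicative and $\rho$ preserves $TZ$. If $g\in\G|(Z\cap M')$ and $\nu^{sg}$ is supported in $\G|Z$, then $\eta^\varPhi_g=\eta_g$ on $T_{sg}Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x=sg$ and $v\in T_xM$, and abbreviate $u=u(k)=\rho_k^{-1}v$ for $k\in\G^x$. Note that $u=\rho_{gk}^{-1}\rho_gv$ as well.

(i) The integrand $\eta_{gk}u\cdot(\eta_ku)^{-1}$ has source $\lambda_ku$ and target $\lambda_{gk}u$. When $g=1x$ it is the unit at $\lambda_ku$. Integrating, and using \eqref{eq:inv} for the target, we get
\[
 T_gs(\psi_gv)=A_xv,\qquad T_gt(\psi_gv)=A_{tg}\rho_gv,\qquad \psi_{1x}v=T_x1(A_xv).
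\]
If $sh=tg$, then \eqref{eq:inv} also gives $\psi_h\rho_gv=\int\eta_{hgk}u\cdot(\eta_{gk}u)^{-1}\,d\nu^x(k)$. Since tangent multiplication is linear,
\[
 \psi_h\rho_gv\cdot\psi_gv
 =\int\eta_{hgk}u\cdot(\eta_{gk}u)^{-1}\cdot\eta_{gk}u\cdot(\eta_ku)^{-1}\,d\nu^x(k)
 =\psi_{hg}v.
\]
Replacing $v$ with $A_x^{-1}v$ in these four identities proves (i).

(ii) Let $v\in T_xZ$. For $k\in\supp\nu^x$ we have $u=\rho_{k^{-1}}v\in T_{sk}Z$, so the multiplicativity of $H|Z$ gives $\eta_{gk}u\cdot(\eta_ku)^{-1}=\eta_g\lambda_ku$. Hence $\psi_gv=\eta_gA_xv$. By \eqref{eq:TZ}, $A_x$ maps $T_xZ$ into itself, and being injective it maps $T_xZ$ onto itself. The claim follows.
\end{proof}

\section{Spectral correction of pseudo-representations}\label{sec:spectral}

We recall the Riesz projection \cite[Chapter III, \S6.4]{Kato}. Let $Q$ be a bounded operator on a real Banach space. If the spectrum of its complexification misses the circle $|z-1|=\frac12$, then
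\[
 P(Q)=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-Q)^{-1}\,dz
\]
is an idempotent. It is real because the circle is symmetric about the real axis. The formula shows that $P$ is a smooth map on an open set of operators, for the norm topology. It also shows that $P(Q)=Q$ when $Q$ is idempotent, and that
\[
 P(LQL^{-1})=LP(Q)L^{-1},\qquad P(Q\oplus0)=P(Q)\oplus0,
\]
where $L$ is an isomorphism and each side is defined whenever the other is. Finally, the rank of $P(Q)$ is locally constant in $Q$, since of two idempotents at distance less than $1$ each is injective on the image of the other.

\begin{prop}\label{prop:rep}
Let $\lambda$ be a pseudo-representation on $E\to M$ that is a representation over an invariant set $S$. Then there are an open set $W\supset S$ and a representation $\rho$ of $\G|W$ on $E|W$ such that $\rho_g=\lambda_g$ for all $g\in\G|S$.
\end{prop}

\begin{proof}
Let $n$ be the rank of $E$. Embed $E$ in a trivial bundle $M\times\R^m$, and view $\lambda_g$ as an $m\times m$ matrix vanishing on $E_{sg}^\perp$. Take $\chi$ and $K$ as in Lemma \ref{lem:cutoff}, with $B=M$.

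\paragraph*{Step 1: the operators.}
Let $X_x$ be the Banach space of bounded Borel maps $\G^x\to\R^m$, with the supremum norm. For an arrow $g$ from $x$ to $y$ define
\begin{align*}
 L_g&\colon X_x\to X_y, & (L_gf)(k)&=f(g^{-1}k),\\
 \pi_g&\colon X_x\to E_y, & \pi_gf&=\int_{\G^x}\chi(sk)\lambda_{gk}f(k)\,dk,\\
 \iota_x&\colon E_x\to X_x, & (\iota_xv)(k)&=\chi(sk)\lambda_{k^{-1}}v,\\
 Q_x&\colon X_x\to X_x, & (Q_xf)(k)&=\chi(sk)\pi_{k^{-1}}f.
\end{align*}
These are bounded because $K\cap\G^x$ is compact. Clearly $L_{1x}=\id$ and $L_{gh}=L_gL_h$. Left invariance gives $\pi_gL_h=\pi_{gh}$, and therefore
\begin{equation}\label{eq:equiv}
 Q_{tg}L_g=L_gQ_{sg}.
\end{equation}
Let $W_0$ be the set of all $x$ for which $P_x=P(Q_x)$ is defined and has rank $n$. For $sg\in W_0$ put
\[
 e_g=\pi_gP_{sg}\iota_{sg}\colon E_{sg}\to E_{tg}.
\]

Suppose that $x=sg$ lies in $S$. Then $\G^x\subset\G|S$, so $\pi_g=\lambda_g\pi_{1x}$ and $\pi_{1x}\iota_x=\id$. It follows that $Q_x=\iota_x\pi_{1x}$ is an idempotent of rank $n$. Thus $x\in W_0$ and $P_x=\iota_x\pi_{1x}$, whence $e_g=\lambda_g$.

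\paragraph*{Step 2: $W_0$ is open and $e$ is smooth.}
We show that, locally in $x$, the operators act on one fixed Banach space. Fix $x_0\in M$, put $Y=\G^{x_0}$, and let $N$ be a compact neighborhood of $K\cap Y$ in $Y$. Let $r$ be a smooth retraction of a tubular neighborhood of $Y$ onto $Y$. The map $(t,r)$ is injective on $N$ and has invertible differential there. It therefore maps a neighborhood of $N$ in $\G$ diffeomorphically onto a neighborhood of $\{x_0\}\times N$ in $M\times Y$. Denote the inverse by $(x,u)\mapsto\theta_x(u)\in\G^x$. For $x$ close to $x_0$, the map $\theta_x$ is defined near $N$, and $\theta_x(N)\supset K\cap\G^x$ because $t$ is proper on $K$.

Restricting functions to $\theta_x(N)$ and to its complement identifies $X_x$ with $X\oplus X'_x$, where $X$ is the space of bounded Borel maps $N\to\R^m$. Owing to the factors $\chi$, the operators $\pi_g$ (with $sg=x$) and $Q_x$ vanish on $X'_x$, while $\iota_x$ and $Q_x$ take values in $X$. So we may discard $X'_x$. Write $J(x,u)\,du$ for the pullback of $dk$ along $\theta_x$, where $du$ is the density on $Y$. With $k=\theta_x(u)$ and $h=\theta_x(u')$, the kernels of $\pi_g$, $\iota_x$, and $Q_x$ become
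\[
 \chi(sk)\lambda_{gk}J(x,u),\qquad \chi(sk)\lambda_{k^{-1}},\qquad \chi(sh)\chi(sk)\lambda_{h^{-1}k}J(x,u).
\]
These are smooth in all variables, and $u,u'$ range over the compact set $N$. By Taylor's formula, the three operators are smooth functions of $g$ or $x$ for the operator norm. The properties of $P$ recalled above now show that $W_0$ is open and that $e$ is smooth on $s^{-1}(W_0)$.

\paragraph*{Step 3: the representation.}
Let $W$ be the set of all $x\in W_0$ for which $e_{1x}$ is invertible. It is open and contains $S$. For $x\in W$ let $F_x$ be the image of $P_x$. The map $\pi_{1x}\colon F_x\to E_x$ is onto, because $e_{1x}$ is. As both spaces have dimension $n$, it is an isomorphism, and its inverse is $P_x\iota_xe_{1x}^{-1}$. By \eqref{eq:equiv} we have $L_gF_{sg}=F_{tg}$ for $g\in\G|W$. Transporting this action from the spaces $F_x$ to the spaces $E_x$ gives a representation of $\G|W$, namely
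\[
 \rho_g=\pi_{1tg}L_gP_{sg}\iota_{sg}e_{1sg}^{-1}=e_ge_{1sg}^{-1}.
\]
It is smooth by Step 2, and it equals $\lambda$ over $S$ by Step 1.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

The following observation is what makes $V$ independent of $B$.

\begin{lem}\label{lem:nbhd}
Let $S$ be invariant and let $\varOmega\subset\G$ be an open set containing $\G|S$. Then $\G|V\subset\varOmega$ for some open set $V\supset S$.
\end{lem}

\begin{proof}
We may assume that $\varOmega=\varOmega^{-1}$. Choose a proper continuous function $p\colon M\to[0,\infty)$, and consider the closed set $D=\{g\notin\varOmega: p(tg)\leq p(sg)\}$. Since $p$ and $(t,s)$ are proper, $s$ is proper on $D$, so $V=M\smallsetminus s(D)$ is open. It contains $S$ because $s^{-1}(S)=\G|S\subset\varOmega$. If $g\in\G|V$, then neither $g$ nor $g^{-1}$ lies in $D$. One of them satisfies the inequality defining $D$, and so belongs to $\varOmega$. Hence $g\in\varOmega$.
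\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

Write $\lambda=\lambda^H$. Since $s$ and $t$ are open maps, $\overline S$ is invariant. Since the map $(g,h)\mapsto sh$ on composable pairs is open as well, $\lambda$ is a representation over $\overline S$ by continuity. We may thus assume that $S$ is closed, and we are free to shrink $M$ around it.

By Proposition \ref{prop:rep}, after shrinking $M$ there is a representation $\rho$ on $TM$ equal to $\lambda$ over $S$. For any such $\rho$ and any $\chi$, we have $A_x=\id$ for all $x\in S$. So Proposition \ref{prop:avg}(i) yields a multiplicative connection near $S$ whose effect again equals $\lambda$ over $S$. Shrink $M$ once more and replace $\rho$ with this effect. By \eqref{eq:TZ}, the new $\rho$ preserves $TZ$ for every locally invariant submanifold $Z$.

Fix any Riemannian metric on $M$. Lemma \ref{lem:nbhd} provides an open set $V\supset S$ such that
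\[
 \lVert\lambda_k\rho_k^{-1}-\id\rVert<1\qquad\text{for all }k\in\G|V,
\]
in the operator norm on $T_{tk}M$.

Now let $B\subset V$ be open with $\G B\supset V$. Apply Lemma \ref{lem:cutoff} to $\G|V\tto V$ and $B$, and form \eqref{eq:avg} on this groupoid. Each $\nu^x$ is a probability measure, so $\lVert A_x-\id\rVert<1$, and $A_x$ is invertible for every $x\in V$. Proposition \ref{prop:avg}(i) therefore gives a multiplicative connection $\varPhi$ on all of $\G|V$. Over $S$ we have $A=\id$ and hence $\lambda^\varPhi=\rho=\lambda$, which is (a). If $Z$ is as in (b) and $x\in Z$, then every $k\in\supp\nu^x$ has its source in $B\cap\G Z\subset Z$. Thus $\nu^x$ is supported in $\G|Z$, and (b) follows from Proposition \ref{prop:avg}(ii). \qed

\subsection{Proof of Theorem \ref{thm:ext}}\label{sub:ext}

\paragraph*{Step 1: a connection.}
The set $O=M\smallsetminus(\overline Z\smallsetminus Z)$ is open and invariant, and $Z$ is closed in it. Shrink $M$ to $V\cup O$. The invariance of $O$ then gives $\G=(\G|V)\cup(\G|O)$. Take any connection on $\G|O$, with horizontal lift $\eta'$. Along the closed submanifold $\G|Z$, the difference $\eta^\varPsi-\eta'$ maps $s^*TZ$ into $\ker Ts$. Extend it to a bundle map $s^*TM\to\ker Ts$ over $\G|O$ and add it to $\eta'$. This produces a connection on $\G|O$ that induces $\varPsi$.

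Choose an open set $U$ with $C\subset U\subset\overline U\subset V$. Patch $\varPhi$ with the connection just constructed, using a partition of unity subordinate to $\G|V$ and $(\G|O)\smallsetminus(\G|\overline U)$. We obtain a connection $H$ with $H|U=\varPhi|U$ and $H|Z=\varPsi$.

\paragraph*{Step 2: a representation.}
Put $S=C\cup Z$ and $\lambda=\lambda^H$. Over $C$, $\lambda$ is a representation. Over $Z$, choose a complement of $TZ$ in $TM|Z$ and write
\[
 \lambda_g=\begin{pmatrix}a_g&b_g\\0&d_g\end{pmatrix}.
\]
Here $a=\lambda^\varPsi$ is a representation, and so is $d$. Indeed, two vectors in $T_g\G$ with the same source differ by an element of $\ker T_gs\subset T_g(\G|Z)$, so their targets agree modulo $TZ$. This applies to the two sides of each equation in \eqref{eq:mult}.

In particular $\lambda_g$ is invertible for $g\in\G|S$. By Lemma \ref{lem:nbhd}, after shrinking $M$ it is invertible for all $g$. Choose $\chi$ and put $\hat\lambda_g=\int\lambda_{gk}\lambda_k^{-1}\,d\nu^{sg}(k)$. Over $C$ we have $\hat\lambda=\lambda$. Over $Z$, with $\beta_x=\int b_kd_k^{-1}\,d\nu^x(k)$, matrix multiplication and \eqref{eq:inv} give
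\[
 \hat\lambda_g=\begin{pmatrix}a_g&\beta_{tg}d_g-a_g\beta_{sg}\\0&d_g\end{pmatrix}
 =\begin{pmatrix}\id&\beta_{tg}\\0&\id\end{pmatrix}
  \begin{pmatrix}a_g&0\\0&d_g\end{pmatrix}
  \begin{pmatrix}\id&\beta_{sg}\\0&\id\end{pmatrix}^{-1}.
\]
Hence $\hat\lambda$ is a representation over $S$. By Proposition \ref{prop:rep}, after shrinking $M$ again there is a representation $\rho$ on $TM$ equal to $\hat\lambda$ over $S$.

\paragraph*{Step 3: averaging.}
Choose $\chi$ for the shrunken groupoid, intersect $U$ with the new $M$, and apply Proposition \ref{prop:avg} to $H$ and $\rho$. The map $A_x$ is the identity for $x\in C$, and is block triangular with identity diagonal blocks for $x\in Z$. We therefore get a multiplicative connection over an open set $M'\supset S$. It induces $\varPsi$ by part (ii) of that proposition, because $Z$ is invariant and $\rho$ preserves $TZ$. Finally, the set
\[
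 \{x\in U\cap M': K\cap\G^x\subset\G|U\}
\]
contains $C$, and it is open because $t$ is proper on $K$. By part (ii), with $U$ in the role of $Z$, the new connection coincides over this set with $H$, and hence with $\varPhi$. \qed

\end{document}
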